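\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.45cm]{geometry}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Hd}{\mathbb{H}^d}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ft}{\widetilde{F}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\cum}{cum}

\begin{document}

\title{A short proof of the central limit theorem, and of its failure,\\
for the skeletons of hyperbolic Poisson hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The volume of the $i$-skeleton of a Poisson hyperplane tessellation of
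$d$-dimensional hyperbolic space is observed in a ball of growing radius $r$.
Herold, Hug and Th\"ale proved quantitative central limit theorems for
$d\in\{2,3\}$, and showed that the fluctuations are not Gaussian if $d\ge4$ and
$i=d-1$, or if $d\ge7$. A short proof of a stronger statement is given. One
estimate, obtained by singling out the hyperplane nearest to the centre of the
ball, determines the order of all cumulants for all $d$ and $i$. For every $i$
it yields the rate $e^{-r/2}$ if $d=2$, the rate $r^{-1}$ if $d=3$, and the
failure of the central limit theorem if $d\ge4$. No classification of diagrams,
no chaos expansion and no Malliavin calculus is needed.
\\[0.5em]
{\bf Keywords}. Berry--Esseen bound, Crofton formula, cumulants, hyperbolic
space, Poisson hyperplane process, size biasing, Stein's method, U-statistics.\\
{\bf MSC}. Primary: 60D05, 60F05, Secondary: 52A22, 53C65.
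\end{abstract}

\tableofcontents

\section{Introduction}

The hyperplanes of a stationary Poisson process in $\R^d$ cut space into convex
cells, and the $i$-dimensional faces of these cells form the $i$-skeleton of the
tessellation. The volume of this skeleton in a large ball is asymptotically
Gaussian, whatever the values of $d$ and $i$, see \cite{HSS,LPST,RS}.

Herold, Hug and Th\"ale \cite{HHT} discovered that negative curvature changes
this picture. In hyperbolic space $\Hd$ they proved the central limit theorem
for $d\in\{2,3\}$, with rates in the Wasserstein and the Kolmogorov distance,
and disproved it for $d\ge4$ and $i=d-1$ as well as for $d\ge7$ and all $i$.
The positive part of their proof starts from the Malliavin--Stein bounds of
\cite{RS,Schulte}, which are sums of integrals indexed by diagrams, and treats
$34$ types of diagrams one at a time. The negative part rests on a separate case
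analysis of fifth moments, which is the source of the restriction $d\ge7$.

The negative part has since been completed. Kabluchko, Rosen and Th\"ale
\cite{KRT} identified the infinitely divisible limit for $d\ge4$ and $i=d-1$.
B\"uhler and Hug \cite{BH} reduced all other values of $i$ to this case by
showing that the first Wiener--It\^o chaos dominates. The positive part was
extended to Poisson $k$-flats by Betken, Hug and Th\"ale \cite{BHT}. For
hyperplanes they obtain the rates of \cite{HHT}, by an argument which partly
relies on that paper. Concentration inequalities for the same random variables
are due to Bonnet and Gusakova \cite{BG}.

In this paper both parts are derived from a single estimate. The $n$-th cumulant
of the volume of the skeleton is a sum of non-negative integrals, one for each
connected diagram with $n$ rows. In such an integral we fix the hyperplane
nearest to the centre of the ball, at distance $s$ say. All other hyperplanes,
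and hence all intersections, are then at distance at least $s$. By Crofton's
formula the rows can be integrated out one after the other, and each of them
costs at most a constant times the largest volume of a section of the ball at
that distance. The shape of the diagram plays no role, and one particular
diagram gives a matching lower bound. The central limit theorems then follow
from the second and fourth cumulants, and their failure from the second, third
and fourth.

Several ingredients have their origin in earlier work. Elementary estimates for
sections of balls, their combination with Crofton's formula, and the plan of
contradicting a Gaussian limit by a cumulant and uniform integrability all come
from \cite{HHT}. The new step is to start from the nearest hyperplane, which
removes the case distinctions. The diagram formula for cumulants is standard,
see \cite{LPST}. That the fourth cumulant controls the normal approximation of a
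Poisson U-statistic with non-negative kernel is known from
\cite{LRP,RS,Schulte}, and is also used in \cite{HHT}. We include a direct proof
of this fact, which combines size biasing \cite{GR} with a monotonicity argument
of Shao and Zhang \cite{SZ}. (See \cite{PT} for size biasing of Poisson
U-statistics in Poisson approximation, and \cite{LRPY} for the monotonicity
argument on the Poisson space.) Apart from basic hyperbolic geometry, we use
without proof only the Mecke formula and the textbook bounds for the solution of
Stein's equation.

\medskip

Section \ref{sec:results} states the results. Section \ref{sec:background}
contains two geometric lemmas and the two general facts about U-statistics just
mentioned. The cumulant estimate is proved in Section \ref{sec:cumulants} and
the limit theorems in Section \ref{sec:limits}.

\section{Main results}\label{sec:results}

\subsection{Cumulants}

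Let $d\ge2$, let $\Hd$ be the hyperbolic space of curvature $-1$ with metric
$d_h$, and let $B_r$ be the closed ball of radius $r$ around a fixed point $p$.
A $k$-plane is a complete totally geodesic subspace of dimension $k$, and a
hyperplane is a $(d-1)$-plane. We write $\cH^k$ for the $k$-dimensional
Hausdorff measure and $\mu$ for the isometry invariant measure on the space of
hyperplanes, normalized as in \cite{HHT}. It satisfies
\begin{equation}\label{eq:polar}
\int\varphi(d_h(p,H))\,\mu(dH)=2\int_0^\infty\varphi(s)\cosh^{d-1}(s)\,ds
\end{equation}
for measurable $\varphi\ge0$, see \cite[Equation (17.41)]{Santalo}. For
hyperplanes $H_1,\ldots,H_k$ with $1\le k\le d$ put
$$
V(H_1,\ldots,H_k):=\cH^{d-k}(H_1\cap\ldots\cap H_k\cap B_r)\,
\one\{\dim(H_1\cap\ldots\cap H_k)=d-k\}.
$$
Let $\eta_t$ be a Poisson process with intensity measure $t\mu$. Fix
$i\in\{0,\ldots,d-1\}$ and write $m:=d-i$. The volume of the $i$-skeleton in
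$B_r$ and its standardization are
$$
F_{r,t}^{(i)}:=\frac1{m!}\sum_{(H_1,\ldots,H_m)\in\eta_{t,\neq}^m}V(H_1,\ldots,H_m),
\qquad
\Ft_{r,t}^{(i)}:=\frac{F_{r,t}^{(i)}-\E F_{r,t}^{(i)}}{\sqrt{\Var F_{r,t}^{(i)}}},
$$
where the sum runs over all $m$-tuples of distinct hyperplanes of $\eta_t$.

We denote the $n$-th cumulant by $\cum_n$. The notation $a\lesssim b$ means
$a\le cb$ with a constant $c\in(0,\infty)$ depending only on $d$ and, where it
occurs, on $n$. We write $a\asymp b$ if $a\lesssim b\lesssim a$.

\begin{theorem}[Order of the cumulants]\label{thm:cum}
If $d\ge2$, $i\in\{0,\ldots,d-1\}$, $n\ge2$ and $r,t\ge1$, then
$$
\cum_n\big(F_{r,t}^{(i)}\big)\asymp t^{n(m-1)+1}\cdot
\begin{cases}
e^{r}&: d=2,\\
r\,e^{2r}&: d=3\text{ and }n=2,\\
e^{n(d-2)r}&:\text{otherwise}.
\end{cases}
$$
\end{theorem}

\subsection{Limit theorems}

Let $N$ be a standard Gaussian random variable. By $d(X,N)$ we denote the
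supremum of $|\E\varphi(X)-\E\varphi(N)|$, taken either over all $1$-Lipschitz
functions $\varphi$ (Wasserstein distance) or over all
$\varphi=\one_{(-\infty,z]}$ with $z\in\R$ (Kolmogorov distance). Every
statement below holds for both choices.

\begin{theorem}[CLT and its failure]\label{thm:clt}
Let $i\in\{0,\ldots,d-1\}$ and $r,t\ge1$.
\begin{itemize}
\item[{\rm (a)}] If $d=2$, then $d\big(\Ft_{r,t}^{(i)},N\big)\lesssim t^{-1/2}\,e^{-r/2}$.
\item[{\rm (b)}] If $d=3$, then $d\big(\Ft_{r,t}^{(i)},N\big)\lesssim t^{-1/2}\,r^{-1}$.
\item[{\rm (c)}] If $d\ge4$, then $d\big(\Ft_{r,t}^{(i)},N\big)\lesssim t^{-1/2}$.
Moreover, for any sequences $r_k,t_k\ge1$ the random variables
$\Ft_{r_k,t_k}^{(i)}$ converge in distribution to $N$ if and only if
$t_k\to\infty$. In particular, for fixed $t$ there is no central limit theorem
as $r\to\infty$, not even along a subsequence.
\end{itemize}
\end{theorem}

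\begin{remark}
Theorem \ref{thm:clt} contains the main result \cite[Theorem 5]{HHT} and its
companion for simultaneous growth of $r$ and $t$, \cite[Theorem 6]{HHT}. The
rates in \cite{HHT,BHT} are $r^{1-i}e^{-r/2}$ for $d=2$, while for $d=3$ they
are $r^{-1}$ if $i=2$ and $r^{-1/2}$ if $i\in\{0,1\}$. So (a) and (b) improve
these rates whenever $i<d-1$. We do not claim that (b) is optimal. For fixed
$t$, the failure of the central limit theorem for all $d\ge4$ and all $i$ was
conjectured in \cite{HHT} and first proved in \cite{BH}, where the limit law is
also determined.
\end{remark}

\section{Background material and preparations}\label{sec:background}

\subsection{Hyperbolic geometry}

The size of a section of $B_r$ is described by the increasing function
$$
\psi(u):=\begin{cases}1+u&:d=2,\\ e^{(d-2)u}&:d\ge3,\end{cases}\qquad u\ge0.
$$

\begin{lemma}\label{lem:section}
Let $0\le s\le r$ and $1\le k\le d$. If $d_h(p,H_1)\ge s$, then
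$V(H_1,\ldots,H_k)\lesssim\psi(r-s)$. If $d_h(p,H)=s\le r-1/2$, then
$V(H)\gtrsim\psi(r-s)$.
\end{lemma}

\begin{proof}
Let $E$ be a $j$-plane with $j\le d-1$ at distance $a\le r$ from $p$. By the
hyperbolic theorem of Pythagoras \cite[Section 3.5]{Ratcliffe}, $E\cap B_r$ is a
$j$-dimensional ball whose radius $\rho$ satisfies
$\cosh(\rho)\cosh(a)=\cosh(r)$. Hence $\rho\ge r-a$ and
$e^\rho\le2\cosh(\rho)\le4e^{r-a}$. The volume of this ball is $1$ if $j=0$, and
a constant multiple of $\int_0^\rho\sinh^{j-1}(u)\,du$ if $j\ge1$. It is
therefore $\lesssim\psi(\rho)$, and it is $\gtrsim\psi(\rho)$ if $j=d-1$ and
$\rho\ge1/2$. Since $\psi(\rho)\asymp\psi(r-a)$, the first claim follows with
$E=H_1\cap\ldots\cap H_k$, for which $a\ge s$, and the second with $E=H$.
\end{proof}

We need the following case of the classical Crofton formula (see
\cite{Santalo}). The values of the constants are irrelevant.

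\begin{lemma}\label{lem:crofton}
For $1\le k<d$ there is $\gamma_k\in(0,\infty)$, depending only on $d$ and $k$,
such that for all hyperplanes $H_1,\ldots,H_k$,
$$
\int V(H_1,\ldots,H_k,H)\,\mu(dH)=\gamma_k\,V(H_1,\ldots,H_k).
$$
\end{lemma}

\begin{proof}
Let $E=H_1\cap\ldots\cap H_k$. If $E$ is empty or $\dim E>d-k$, both sides
vanish. Otherwise
$$
A\mapsto\int\cH^{d-k-1}(A\cap H)\,\one\{E\not\subset H\}\,\mu(dH)
$$
is a non-zero Borel measure on $E$, and it is locally finite by \eqref{eq:polar}
and Lemma \ref{lem:section}. It is invariant under the isometries of $E$, since
these extend to $\Hd$. So it is a positive multiple of $\cH^{d-k}$, and the
factor does not depend on $E$ because all $(d-k)$-planes are congruent. Now take
$A=E\cap B_r$.
\end{proof}

\subsection{Poisson U-statistics}

In the rest of this section $\eta$ is a Poisson process with a finite, atomless
intensity measure $\lambda$ on a Borel space $\X$, and $f:\X^m\to[0,\infty)$ is
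bounded, measurable and symmetric. The U-statistic
$$
U=U(\eta):=\sum_{x\in\eta_{\neq}^m}f(x)
$$
then has moments of all orders. For $x\in\X^k$ put
$\delta_x:=\delta_{x_1}+\ldots+\delta_{x_k}$. The Mecke formula
\cite[Theorem 4.4]{LP} states that
\begin{equation}\label{eq:mecke}
\E\sum_{x\in\eta_{\neq}^k}\varphi(x,\eta)=\int\E\,\varphi(x,\eta+\delta_x)\,\lambda^k(dx)
\end{equation}
for measurable $\varphi\ge0$, and hence whenever either side converges
absolutely.

A \emph{diagram} with $n$ rows is a partition $\sigma$ of an array of $n$ rows
and $m$ columns in which no block contains two cells of the same row. Blocks of
size one are allowed. Two rows are \emph{linked} if some block meets both, and
$\sigma$ is \emph{connected} if the resulting graph on the rows is connected.
Assign one variable to each of the $|\sigma|$ blocks, let $x^{(\ell)}\in\X^m$
list the variables that appear in row $\ell$, and put
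$$
I(\sigma):=\int_{\X^{|\sigma|}}f(x^{(1)})\cdots f(x^{(n)})\,d\lambda^{|\sigma|}\ge0.
$$

\begin{lemma}\label{lem:diagram}
For $n\ge1$, $\cum_n(U)$ is the sum of $I(\sigma)$ over all connected diagrams
with $n$ rows.
\end{lemma}

\begin{proof}
Call this sum $K_n$. Expand $U^n$ as a sum over $n$ tuples of points and sort
the terms according to which points coincide. By \eqref{eq:mecke}, $\E U^n$ is
the sum of $I(\sigma)$ over all diagrams with $n$ rows. As $I(\sigma)$
factorizes over the connected components of $\sigma$, we get
$\E U^n=\sum_\pi\prod_{A\in\pi}K_{|A|}$, where $\pi$ runs through the partitions
of $\{1,\ldots,n\}$. These are the relations which define the cumulants
recursively in terms of the moments.
\end{proof}

\subsection{Normal approximation bounds}

With a constant depending on $m$ in place of $5$, the next bound is known, see
\cite{LRP} and \cite[Section 4]{Schulte}. That version would suffice here, so a
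reader who prefers to quote it may go directly to Section \ref{sec:cumulants}.

\begin{proposition}\label{prop:fourth}
If $\Var U>0$, then
$$
d\left(\frac{U-\E U}{\sqrt{\Var U}},N\right)\le5\,\frac{\sqrt{\cum_4(U)}}{\Var U}.
$$
\end{proposition}

\begin{proof}
Rescaling $f$, we may assume that $\Var U=1$. Put $Y:=U-\E U$ and
$\kappa:=\cum_4(U)$. For $x\in\X^m$ let
$\Delta_x:=U(\eta+\delta_x)-U(\eta)\ge0$. This is the sum of $f(y)$ over those
$y\in(\eta+\delta_x)^m_{\neq}$ which share a point with $x$. Define
$$
S:=\sum_{x,y\in\eta_{\neq}^m}f(x)f(y)\,\one\{x\text{ and }y\text{ share a point}\},
\qquad
T:=\int f(x)\,\Delta_x\,\lambda^m(dx).
$$
For measurable $h:\R\to\R$ of at most linear growth, \eqref{eq:mecke} gives
\begin{equation}\label{eq:bias}
\E[U\,h(Y)]=\E\int f(x)\,h(Y+\Delta_x)\,\lambda^m(dx),\qquad
\E[S\,h(Y)]=\E\int f(x)\,\Delta_x\,h(Y+\Delta_x)\,\lambda^m(dx).
\end{equation}

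We first show that
\begin{equation}\label{eq:ST}
\E S=\E T=1,\qquad \Var T\le\Var S\le\kappa.
\end{equation}
Expanding as in the proof of Lemma \ref{lem:diagram}, we see that $\E S$ is the
sum of $I(\sigma)$ over the connected diagrams with two rows, which is
$\Var U=1$. Taking $h=1$ in \eqref{eq:bias} gives $\E T=\E S$. In the same way,
$\E S^2$ is the sum of $I(\sigma)$ over the diagrams with four rows in which
row $1$ is linked to row $2$ and row $3$ to row $4$. Those without a link
between $\{1,2\}$ and $\{3,4\}$ add up to $(\E S)^2$, and all others are
connected. Thus $\Var S\le\kappa$ by Lemma \ref{lem:diagram}. In
$T^2=\iint f(x)\Delta_xf(x')\Delta_{x'}\,\lambda^m(dx)\lambda^m(dx')$, write
$\Delta_x$ and $\Delta_{x'}$ as sums over tuples $y$ and $y'$, and regard
$x,y,x',y'$ as four rows. Sort the terms according to which entries of $y$ come
from $x$, which entries of $y'$ come from $x'$, and which points of $\eta$ are
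common to $y$ and $y'$. By \eqref{eq:mecke}, $\E T^2$ is the same sum as
$\E S^2$, restricted to the diagrams in which every block joining $\{1,2\}$ to
$\{3,4\}$ avoids rows $1$ and $3$. So $\E T^2\le\E S^2$, which proves
\eqref{eq:ST}.

Now let $\varphi$ be $1$-Lipschitz or $\varphi=\one_{(-\infty,z]}$, and let $g$
be the bounded, absolutely continuous solution of Stein's equation
$$
g'(u)-u\,g(u)=\varphi(u)-\E\varphi(N),
$$
with $g'$ defined at every point by this equation. By
\cite[Lemmas 2.3 and 2.4]{CGS} we have $|g'|\le1$. Moreover, in the first case
$g'$ is $2$-Lipschitz, and in the second case $u\mapsto u\,g(u)$ is increasing
with values in $[-1,1]$. Put $h(u):=2u$ in the first case and
$h(u):=u\,g(u)+\one\{u>z\}$ in the second. In both cases $\E h(Y)^2\le4$, and
$|g'(v)-g'(u)|\le h(v)-h(u)$ for $u\le v$. In particular $h$ is increasing, and
therefore
$$
\big|g(Y+\Delta_x)-g(Y)-\Delta_x\,g'(Y)\big|\le\Delta_x\big(h(Y+\Delta_x)-h(Y)\big).
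$$
Multiply by $f(x)$, integrate with respect to $\lambda^m$ and take expectations.
Using $\E U=\int f\,d\lambda^m$ and \eqref{eq:bias}, and then the
Cauchy--Schwarz inequality and \eqref{eq:ST}, we obtain
$$
\big|\E[Yg(Y)]-\E[Tg'(Y)]\big|\le\E[(S-T)\,h(Y)]\le4\sqrt\kappa.
$$
Consequently,
$$
|\E\varphi(Y)-\E\varphi(N)|=\big|\E[g'(Y)-Yg(Y)]\big|
\le\E|1-T|+4\sqrt\kappa\le5\sqrt\kappa.\qedhere
$$
\end{proof}

\section{Proofs I -- Cumulants}\label{sec:cumulants}

We prove Theorem \ref{thm:cum}. Let $\X$ be the set of hyperplanes meeting
$B_r$, let $\lambda$ be the restriction of $t\mu$ to $\X$, and let
$f(H_1,\ldots,H_m):=V(H_1,\ldots,H_m)/m!$. Since $V$ vanishes if one of its
arguments lies outside $\X$, we have $U=F_{r,t}^{(i)}$. The measure $\lambda$ is
finite by \eqref{eq:polar} and $f$ is bounded by Lemma \ref{lem:section}, so
Lemma \ref{lem:diagram} and Proposition \ref{prop:fourth} apply. For
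$a\in\{0,1/2\}$ put
$$
J_a:=\int_0^{r-a}\psi(r-s)^n\cosh^{d-1}(s)\,ds.
$$

\subsection{The upper bound}

Fix a connected diagram $\sigma$ with $n$ rows and $q$ blocks, and call its
variables $H_1,\ldots,H_q$. The domain of integration of $I(\sigma)$ is covered
by $q$ regions, according to which of these hyperplanes is nearest to $p$. After
renaming the variables, it is enough to consider the region in which $H_1$ is
nearest. Fix $H_1$ and put $s:=d_h(p,H_1)\le r$. All variables now range over
hyperplanes at distance at least $s$ from $p$.

As $\sigma$ is connected, we can number its rows so that the first one contains
$H_1$ and each later one is linked to an earlier one. Call a variable of a row
\emph{old} if it is $H_1$ or appears in an earlier row, and \emph{new}
otherwise. Every row has an old variable, and each of $H_2,\ldots,H_q$ is new in
exactly one row. In particular,
$$
q\le n(m-1)+1.
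$$
Suppose that a row has the old variables $G_1,\ldots,G_k$, where $1\le k\le m$,
and the new variables $G_{k+1},\ldots,G_m$. Even if the new variables range over
all hyperplanes, Lemmas \ref{lem:crofton} and \ref{lem:section} give
\begin{equation}\label{eq:row}
\int V(G_1,\ldots,G_m)\,\mu(dG_{k+1})\cdots\mu(dG_m)
=\gamma_k\cdots\gamma_{m-1}\,V(G_1,\ldots,G_k)\lesssim\psi(r-s),
\end{equation}
because $d_h(p,G_1)\ge s$. For $k=m$ there is no integration and the product of
the constants is empty.

The new variables of the last row appear in no other row. So \eqref{eq:row}
removes this row and its new variables at the cost of a factor
$\lesssim\psi(r-s)$, which depends on $H_1$ only. Repeating this for the rows
$n-1,\ldots,1$, we integrate out all of $H_2,\ldots,H_q$ and are left with a
constant times $\psi(r-s)^n$. Integration over $H_1$ by means of
\eqref{eq:polar} yields
$$
I(\sigma)\lesssim t^qJ_0\le t^{n(m-1)+1}J_0.
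$$
The number of diagrams depends only on $m$ and $n$. Hence Lemma
\ref{lem:diagram} shows that $\cum_n(U)\lesssim t^{n(m-1)+1}J_0$.

\subsection{The lower bound}

Consider the connected diagram $\sigma_0$ in which the first column is one block
and all other blocks have size one. Since all terms in Lemma \ref{lem:diagram}
are non-negative, Lemma \ref{lem:crofton}, Lemma \ref{lem:section} and
\eqref{eq:polar} give
$$
\cum_n(U)\ge I(\sigma_0)\asymp t^{n(m-1)+1}\int V(H)^n\,\mu(dH)
\gtrsim t^{n(m-1)+1}J_{1/2}.
$$

\subsection{Asymptotic behaviour}

With $\cosh(s)\asymp e^s$ and the substitution $u=r-s$ we get
$$
J_a\asymp e^{(d-1)r}\int_a^r\psi(u)^n\,e^{-(d-1)u}\,du.
$$
The integrand equals $(1+u)^ne^{-u}$ if $d=2$, and it equals $1$ if $d=3$ and
$n=2$. In all other cases it is $e^{\alpha u}$ with $\alpha=n(d-2)-(d-1)>0$. For
$r\ge1$ and both values of $a$, the integral is thus of order $1$, $r$ and
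$e^{\alpha r}$, respectively. This proves Theorem \ref{thm:cum}.\hfill$\Box$

\section{Proofs II -- Limit theorems}\label{sec:limits}

We prove Theorem \ref{thm:clt}, and abbreviate $F=F_{r,t}^{(i)}$ and
$\Ft=\Ft_{r,t}^{(i)}$. By Theorem \ref{thm:cum} with $n=2$ and $n=4$,
\begin{equation}\label{eq:ratio}
\E\Ft^4-3=\frac{\cum_4(F)}{(\Var F)^2}\asymp\frac1t\cdot
\begin{cases}
e^{-r}&:d=2,\\
r^{-2}&:d=3,\\
1&:d\ge4.
\end{cases}
\end{equation}
Inserting this into Proposition \ref{prop:fourth} gives the bounds in (a), (b)
and (c). In particular, for $d\ge4$ the condition $t_k\to\infty$ is sufficient
for convergence to $N$.

To see that it is necessary, let $d\ge4$. By Theorem \ref{thm:cum} with $n=2$
and $n=3$,
$$
\E\Ft^3=\frac{\cum_3(F)}{(\Var F)^{3/2}}\asymp t^{-1/2}.
$$
By \eqref{eq:ratio}, $\E\Ft^4$ is bounded over all $r,t\ge1$, so the random
variables $\Ft^3$ are uniformly integrable. If $\Ft_{r_k,t_k}^{(i)}$ converges
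in distribution to $N$, its third moment therefore tends to $\E N^3=0$, and this
forces $t_k\to\infty$.\hfill$\Box$

\end{document}
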